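\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Welschinger invariants\\ of real del Pezzo surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sign and the size of the purely real Welschinger invariants, reduced to a real component, for all real del Pezzo surfaces. With two exceptions, in which it vanishes, the invariant of a nef and big class $D$ compatible with the component is positive. Moreover, both this invariant and the Gromov--Witten invariant equal $(D^2/d)^d$ up to a factor $e^{O(d)}$, where $d=-KD$, uniformly in $D$. The proof rests on two formulas for surfaces of degree $1$: a sum over trees, and a doubling formula for surfaces with two real components.

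\medskip\noindent{\bf MSC2020}: Primary 14N10. Secondary 14P05, 14N35.

\medskip\noindent{\bf Keywords}: real rational curves, Welschinger invariants, del Pezzo surfaces of degree one, degeneration formulas.
\end{abstract}

\begin{flushright}\small
\emph{\dots and go on till you come to the end: then stop.}\\
{\sc L.~Carroll, ``Alice's Adventures in Wonderland''}
\end{flushright}

\section{Introduction}

This paper concerns the sign and the size of purely real Welschinger invariants of del Pezzo surfaces. Such an invariant is a signed count of the real rational curves of a class $D$ through $d-1$ real points, $d=-KD$. It bounds the number of these curves from below for every generic position of the points.

Itenberg, Kharlamov and Shustin \cite{IKS3} introduced a version $W_F(X,D)$ of the invariant in which only the solitary nodes on the real component $F$ carrying the points affect the sign. For most real surfaces of degree $\ge3$ and a suitable $F$, they proved that $W_F(X,D)>0$ for all real nef and big $D$, and that
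\begin{equation}\label{e:ray}
\log W_F(X,nD)=d\,n\log n+O(n),\qquad n\to\infty .
\end{equation}
In \cite{IKS2} they extended this to all pairs $(X,F)$ of degree $\ge2$ but two, under a necessary compatibility condition on $D$. In both omitted cases $F$ is a sphere. Brugall\'e \cite{B1} reduced the enumeration in degree $1$ to that on the plane blown up at eight points of a conic and one further point. He obtained non-negativity results for some real structures, including one of the two omitted cases. In \cite{B2} he completed the computation of the invariants of del Pezzo surfaces by a surgery formula. The real WDVV equations give another algorithm \cite{HS}, but their terms have both signs.

The main result of this paper (Theorem \ref{t:main}, section \ref{s:pos}) settles the question for every real del Pezzo surface and every real component. The invariant of a compatible nef and big class vanishes in exactly two cases: the anticanonical class in degree $1$ with real part $\R P^2$, and the anticanonical class in degree $2$ with real part $S^2$, together with its pull-backs. In all other cases
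\begin{equation}\label{e:main}
c^{-d}\Big(\frac{D^2}{d}\Big)^{d}\le W_F(X,D)\le GW(X,D)\le c^{d}\Big(\frac{D^2}{d}\Big)^{d},
\end{equation}
with an absolute constant $c$. This contains \eqref{e:ray}, and it holds uniformly over the nef cone and not only along rays. The range of degrees cannot be enlarged, since there is a negative invariant with $K^2=0$ (Remark \ref{r:main}). We do not prove the conjecture of \cite{IKS5} for the plane blown up at more than eight real points.

The proof uses two formulas. The first (Theorem \ref{t:tree}) expresses the invariants in degree $1$ with connected real part through the relative numbers of \cite{IKS2}. It is a variant of Brugall\'e's reduction. The auxiliary complex surface is the same, but we give it the real structure of a blown up hyperboloid, which yields all five connected types. The second (Theorem \ref{t:double}) reduces a surface with two real components to a surface of twice the degree with connected real part. It combines the real Abramovich--Bertram--Vakil degeneration \cite{BP,IKS2} with the double cover of a four-nodal quartic surface.

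\section{Welschinger invariants}\label{s:W}

Let $X$ be a real del Pezzo surface with canonical class $K$, let $F$ be a connected component of $\R X$, and let $D$ be a real divisor class. Put $d=d(D)=-KD$. For a real immersion $\nu:\PP^1\to X$ with $\nu(\R P^1)\subset F$, let $s_F(\nu)\in\Z/2$ be the intersection number of $F$ with the image of the upper half-plane, a thin collar of the boundary being removed. This number is constant in families of real immersions. For a nodal curve it is the parity of the number of solitary nodes on $F$. Put
$$W_F(X,D)=\sum_\nu(-1)^{s_F(\nu)},$$
the sum being over the real rational curves in $|D|$ with real branch in $F$ which pass through $d-1$ generic points of $F$ (if $d=1$, take $X$ generic). These curves are immersed, and the sum depends only on the deformation class of $(X,F,D)$ \cite{W,IKS3,IKSr}. It is denoted by $W(X,D,F,[\R X\setminus F])$ in \cite{IKS2} and by $W_{X,F,0}(D;0)$ in \cite{B2}. If $\R X$ is connected, it is Welschinger's original invariant, and we write $W(X,D)$ or $W(D)$. Its absolute value is at most the genus zero Gromov--Witten invariant $GW(X,D)$.

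A \emph{line} is a $(-1)$-curve, and a \emph{conic class} is the class of a fiber of a conic bundle. If $D$ is not both nef and big, an irreducible curve in $|D|$ is a line or a conic, so $W_F(X,D)\in\{0,1\}$. Following \cite{IKS2}, call $D$ \emph{$F$-compatible} if the real part of a real curve in $|D|$ is homologous to zero modulo $2$ in $\R X\setminus F$. For other classes $W_F(X,D)=0$.

Let $X\to X'$ be the blow-up at a point of a real component $F'$, with exceptional line $\Lambda$, and let $F$ be the preimage of $F'$. Taking the center generic, we get for a class $D$ on $X'$
\begin{equation}\label{e:blow}
\begin{aligned}
W_F(X,D)&=W_{F'}(X',D)&&\text{if }d(D)\ge2,\\
W_F(X,D-\Lambda)&=W_{F'}(X',D)&&\text{if }d(D)\ge3 .
\end{aligned}
\end{equation}
We use the following two results.

\begin{proposition}[{\cite[Theorem 2.2]{IKS2}}]\label{p:IKS}
Let $K^2\ge2$, let $\R X$ be nonempty and connected, and assume $\R X\ne S^2$ if $K^2=2$. Then $W(X,D)>0$ for every real nef and big $D$.
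\end{proposition}

\begin{proposition}[{\cite[Theorem 1.1]{B2}}]\label{p:birth}
Let $X^-$ and $X^+$ be the two real smoothings of a surface with one solitary node, so that $\R X^+$ is $\R X^-$ with an additional sphere $S$. Let $F$ be a component of $\R X^-$. A real class $D$ on $X^+$ is real on $X^-$, and
$$W_F(X^+,D)=W_F(X^-,D)+2\sum_{k\ge1}W_F(X^-,D-k[S]).$$
\end{proposition}

A real del Pezzo surface of degree $1$ is determined up to deformation by its real part \cite[Section 17.3]{DIK}. There are eleven types:
\begin{itemize}
\item the planes $\PP^2_{a,b}$, $a+2b=8$, blown up at $a$ real points and $b$ conjugate pairs;
\item the surfaces with real parts $\#_3\R P^2\sqcup S^2$ and $\#_2\R P^2\sqcup\R P^2$;
\item the surfaces with real parts $\R P^2\sqcup jS^2$, $1\le j\le4$.
\end{itemize}

\section{Formulas for Welschinger invariants}

\subsection{Preliminaries}\label{s:prel}

Consider $\PP^1_x\times\PP^1_s$ with the product real structure, and let $f$ and $h$ be the classes of the curves $x=\mathrm{const}$ and $s=\mathrm{const}$. Take generic real curves $\{\varphi=0\}\in|f+2h|$ and $\{\psi=0\}\in|3f+2h|$ meeting at $b$ conjugate pairs of points and $a=8-2b$ real points. Any eight points of the first curve can be cut out in this way. Let $Y$ be the blow-up at these points, and let $e_1,\dots,e_8$ be the exceptional curves, with $e_{2j-1}$ conjugate to $e_{2j}$ for $j\le b$. The strict transform $E$ of $\{\varphi=0\}$ satisfies
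$$E^2=-4,\qquad Ef=2,\qquad Eh=1,\qquad -K_Y=E+f .$$
We call the sixteen curves $e_i$ and $f-e_i$ \emph{vertical lines}. Each meets $E$ once, and distinct conjugate vertical lines are disjoint. The letter $Z$ always stands for a conjugation invariant set of vertical lines, and also for their sum. Put $Z_0=\{e_1,f-e_1,e_2,f-e_2\}$.

Write the discriminant of $\psi+y\varphi$ with respect to $s$ as $g_2(x)y^2+g_4(x)y+g_6(x)$, and consider the surfaces
$$X_t=\{u^2=ty^3+g_2y^2+g_4y+g_6\}\subset\PP(1,1,2,3).$$
The surface $X_0$ is $Y$ with $E$ contracted. Near the image of $E$ the total space is $\C^3/\pm1$, with $t=u^2-g_2-g_4-g_6$. Blowing up this point gives a smooth total space. Its central fiber is $Y\cup P$, where $P=\PP^2$ meets $Y$ along $E$, a conic in $P$.

For small $t>0$, the surface $X=X_t$ is a del Pezzo surface of degree $1$. Its real part is obtained by cutting $\R Y$ and $\R P^2$ along $\R E$ and regluing. Since $Eh$ is odd, $\R Y\setminus\R E$ is connected. Hence $\R X$ is connected, with Euler characteristic $1-a$, and $X$ is of type $\PP^2_{a,b}$.

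For $A\in\Pic(Y)$ put $\bar A=A+\frac14(AE)E$. If $AE$ is even, we can glue $A$ with $AE/2$ lines of $P$. This identifies $\Pic(X)$ with the unimodular lattice $\{\bar A:AE\text{ even}\}$. One has $-K=\bar f$ and $d(\bar A)=Af+\frac12AE$, and $\bar A$ is real if and only if $A$ is.

\subsection{Welschinger numbers}

A \emph{contact} of a curve in $Y$ is a point of its normalization mapped to $E$.

\begin{lemma}[{\cite[Proposition 2.1]{SS}}]\label{l:dim}
An irreducible rational curve $C\ne E$ in $Y$ with $n$ contacts passes through at most $Cf+n-1$ generic points. In the case of equality it is immersed and nonsingular along $E$.
\end{lemma}

Below, $\alpha$ and $\beta$ are finite sequences of non-negative integers which vanish at even places, and $\theta_j$ is the $j$-th basis vector. Put $\|\beta\|=\sum\beta_j$, $I\beta=\sum j\beta_j$ and $\beta!=\prod\beta_j!$.

Let $A$ be a real class with $AE=I\alpha+I\beta$ and $n=Af+\|\beta\|-1\ge0$. Consider the real reduced irreducible rational curves in $|A|$ which pass through $n$ given real points, have $\alpha_j$ contacts of order $j$ at given points of $\R E$, and have $\beta_j$ other real contacts of order $j$. Their signed number is denoted by $w(A,\alpha,\beta)$. The given points are taken generic and in \emph{CH position}, a position close to $E$ defined in \cite[Section 3.5]{IKS2} which is inherited by subsets.

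The next statement is \cite[Theorem 3.1]{IKS2}, with its initial values, written for our pair $(Y,E)$. The factors coming from vertical lines all equal $1$ and are omitted.

\begin{proposition}\label{p:CH}
\begin{enumerate}
\item[\rm(1)] The numbers $w(A,\alpha,\beta)$ do not depend on the points in CH position. The analogous count of curves whose real contacts have odd orders, and which in addition have non-real contacts of prescribed orders, is zero.
\item[\rm(2)] If $n=0$, then $w(A,\alpha,\beta)=1$ for $(e,0,\theta_1)$ with $e$ a real vertical line, for $(f,\theta_1,\theta_1)$, and for $(A,\alpha,0)$ with $Af=1$. It is zero otherwise.
\item[\rm(3)] If $n>0$, then
\begin{multline}\label{e:CH}
w(A,\alpha,\beta)=\sum_{\beta_j>0}w(A,\alpha+\theta_j,\beta-\theta_j)\\
+\sum\frac{(l+1)\,2^{\|\beta^{0}\|}}{m!\,\beta^{0}!}\binom{\alpha}{\alpha^{0},\dots,\alpha^{m}}\frac{(n-1)!}{n_1!\cdots n_m!}\prod_{i=1}^m\beta^{i}_{\gamma_i}\,w(A_i,\alpha^{i},\beta^{i}).
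\end{multline}
Here $n_i=A_if+\|\beta^i\|-1$. The second sum runs over all $l\ge0$, $Z$, $\alpha^0$, $\beta^0$ and all sequences of $m\ge0$ \emph{pieces} $(A_i,\alpha^i,\beta^i,\gamma_i)$ such that $A_if\ge1$, $\sum_{i=0}^m\alpha^i\le\alpha$, and
$$A=E+Z+\sum_{i=1}^mA_i+(2l+I\alpha^0+I\beta^0)f,\qquad \beta=\beta^0+\sum_{i=1}^m(\beta^i-\theta_{\gamma_i}).$$
\end{enumerate}
\end{proposition}

In particular, all these numbers are non-negative, and
\begin{equation}\label{e:fix}
w(A,0,\alpha+\beta)\ge w(A,\alpha,\beta).
\end{equation}
We abbreviate $w(A)=w(A,0,(AE)\theta_1)$ and $r(A)=Af+AE-1$.

\subsection{Tree formula and doubling formula}\label{s:formulas}

A \emph{tree} of class $D$ is a sequence $A_1,\dots,A_k$ of real classes on $Y$, called its \emph{vertices}, such that
$$w(A_i)>0,\qquad \sum\bar A_i=D,\qquad \sum A_iE=2k-2,$$
and such that all $A_iE$ are positive if $k\ge2$. Its \emph{weight} is $w(A_1)$ if $k=1$, and is
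\begin{equation}\label{e:weight}
\frac{(d-1)!}{k(k-1)}\prod_{i=1}^k\frac{(A_iE)\,w(A_i)}{r(A_i)!}
\end{equation}
if $k\ge2$. Note that $\sum r(A_i)=d-1$ and $k\le d+1$.

\begin{theorem}\label{t:tree}
Let $X=\PP^2_{a,b}$ with $a+2b=8$, and let $D$ be a real class with $d\ge2$. Then $W(X,D)$ is the sum of the weights of all trees of class $D$.
\end{theorem}

For the second formula, let $Q=\PP^1\times\PP^1$ with the product real structure and with rulings $h_1,h_2$, and let $\iota(x,y)=(-x,-y)$. The map $(1:xy:\frac1{xy}:\frac xy:\frac yx)$ identifies $Q/\iota$ with the fiber $t=0$ of the family
\begin{equation}\label{e:quartic}
z_1z_2=z_0^2+t(z_3^2+z_4^2),\qquad z_3z_4=z_0^2+t(z_1^2+z_2^2)
\end{equation}
in $\PP^4$. This fiber has four nodes. Its real part consists of two spheres meeting at the nodes: the image $F_0$ of $\R Q$, and the image $F_0'$ of the points with purely imaginary coordinates. For $t>0$ the spheres become disjoint, and they are distinguished by the sign of $z_1z_3$.

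Choose a generic conjugation invariant set $\Pi$ of at most three points of $Q/\iota$, and blow up the family along sections through $\Pi$. The central fiber becomes $\widetilde X/\iota$, where $\widetilde X$ is $Q$ blown up at the preimage of $\Pi$. A point of $F_0$ lifts to two real points, and a point of $F'_0$ lifts to a conjugate pair. Thus $\R\widetilde X$ is connected, with non-positive Euler characteristic.

The surface $\widetilde X$ is del Pezzo. Indeed, no two of the blown up points lie on a ruling, no four on a curve of bidegree $(1,1)$, and no six on a curve of bidegree $(1,2)$ or $(2,1)$. This needs checking only for unions of $\iota$-orbits, where it holds because the eigenspaces of $\iota$ on forms of these bidegrees have dimensions $1$, $2$ and $3$, respectively.

Hence the fiber $X$ over a small $t>0$ is a del Pezzo surface of degree $4-|\Pi|$ with two real components. Let $F$ be the one coming from $F_0$. The images of $h_1,h_2$ give conic classes $\phi_1,\phi_2$, which generate the real Picard group of the quartic \eqref{e:quartic}. Denote the exceptional lines on $X$ by $\Lambda_i$ and the corresponding pairs of lines on $\widetilde X$ by $\Lambda_i',\Lambda_i''$.

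\begin{theorem}\label{t:double}
For a real class $D=d_1\phi_1+d_2\phi_2-\sum m_i\Lambda_i$ with $d\ge2$, one has
$$W_F(X,D)=2^{d-2}\sum W(\widetilde X,\widetilde D),$$
where the sum runs over the real classes $\widetilde D=d_1h_1+d_2h_2-\sum(m_i'\Lambda_i'+m_i''\Lambda_i'')$ with $m_i'+m_i''=m_i$.
\end{theorem}

Both theorems are proved in section \ref{s:proofs}.

\begin{example}\label{ex}
For $D=-2K$ on $\PP^2_{a,b}$, the tree with the single vertex $E+2f$ has weight $\binom a2+b+2$. The trees with vertices $e_i,f,f-e_i$ contribute $2a$ in total. This gives
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$X$&$\PP^2_{8,0}$&$\PP^2_{6,1}$&$\PP^2_{4,2}$&$\PP^2_{2,3}$&$\PP^2_{0,4}$\\ \hline
$W(X,-2K)$&46&30&18&10&6\\ \hline
\end{tabular}
\end{center}
Theorem \ref{t:double} gives $W_F(X,-2K)=2^6\cdot8=512$ if $\Pi$ is empty, and $2^4(8+1+1)=160$ if $\Pi$ is one point of $F_0$. These are the values found in \cite{IKS3} for the two-component conic bundle and cubic.
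\end{example}

\subsection{Proof of Theorems \ref{t:tree} and \ref{t:double}}\label{s:proofs}

Consider a projective family $X_t$ with smooth total space, whose central fiber is a transversal union $Y\cup P$ along a smooth curve $E$. We recall two facts from \cite{Li1,Li2}; see \cite{B1,BP} for their use over $\R$.
\begin{enumerate}
\item[(D1)] As $t\to0$, marked rational curves of a given class in $X_t$ subconverge to a genus zero stable map to a chain $Y\cup R_1\cup\dots\cup R_p\cup P$, $p\ge0$, where the $R_i$ are ruled over $E$. Every point mapped to a double curve is a node, whose branches lie on different sides and have equal contact orders.
\item[(D2)] Suppose that $p=0$ and that the map has no automorphisms and is cut out transversally by the point, tangency and matching conditions. Then the nearby curves in $X_t$ through nearby points correspond to the choices of a root $\tau$ of $\tau^j=t$ at each node, $j$ being its order. Near such a node the total space has coordinates $x,y,z$ with $xy=t$, and the curve has $x=\xi^j$, $y=\eta^j$, $\xi\eta=\tau$.
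\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:tree}]
Take $d-1$ points of $\R Y$ in CH position, and generic configurations in $\R X_t$ tending to them.

\emph{Step 1: the limits.} Let $C_1,\dots,C_k$ be the non-contracted components of a limit which are mapped to $Y$, with classes $A_i$ and with $n_i$ contacts. Let $\Gamma_1,\dots,\Gamma_N$ be the connected components of the part mapped to the other surfaces.

The relative anticanonical class restricts to $f$ on $Y$, to a line on $P$, and to twice a fiber on each $R_i$. Its degree $\delta_j$ on $\Gamma_j$ is positive, because a chain of fibers cannot stop before it reaches $P$. As the genus is zero, $\sum n_i\le k+N-1$. Lemma \ref{l:dim}, applied to the images of the $C_i$, now gives
$$d-1\le\sum_i(A_if+n_i-1)\le d-\sum_j\delta_j+N-1\le d-1 .$$
So equality holds throughout. Hence the $C_i$ are pairwise disjoint in the domain, no component is contracted in $Y$, and $C_i$ carries exactly $A_if+n_i-1$ marked points. Each $\Gamma_j$ consists of a line in $P$ and of covers of fibers, so its contacts with $Y$ have total order $2$.

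If $C_i$ is a multiple cover, equality forces $A_if=0$ and total ramification at all contacts. These contacts then have order $2$, so the adjacent $\Gamma_j$ have no other contacts, and $k=1$. Since $d\ge2$, the limit is the double cover of the fiber through the marked point, with two tangent lines attached, and $D=-2K$. We call this limit the \emph{double fiber}. A fiber tangent to $E$ cannot occur, since it would also force $k=1$ and it carries no marked point. Thus the unmarked $C_i$ are vertical lines.

Apart from the double fiber, a marked $C_i$ is immersed and nonsingular along $E$. Its normal bundle, twisted by the tangency conditions, has non-negative degree, so its contacts move with its marked points. Therefore two contacts at the same point of $E$ must belong to two copies of a vertical line. They cannot lie on the same $\Gamma_j$, since there would then be no marked component. It follows that the covers of fibers are unbranched away from the double curves, and $p=0$ by stability.

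On each component, the normal bundle twisted by all the conditions is $\mathcal O(-1)$. Here the contacts are free on the $C_i$ and fixed on the lines of $P$, and for the double fiber we pull back the normal bundle of its image. So (D2) applies.

\emph{Step 2: real tangencies.} In a real limit all marked components are real. At a real node of order $2$, either both choices of $\tau$ give a real neck or neither does. In the first case, take real coordinates in (D2). A point of the upper half of the neck is mapped to $\R X_t$ exactly when $\xi$ is positive imaginary and $\operatorname{Im}z=0$. So the neck contributes to $s_F$ the parity of the number of sign changes of $\operatorname{Im}z$ along this arc.

On the tangent line, $z=z_0+\lambda\eta+\dots$ with $\lambda\ne0$. Replacing $\tau$ by $-\tau$ therefore reverses the sign of $\operatorname{Im}z$ at one end of the arc, and it does not affect the other end. Hence the smoothings cancel in pairs.

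The same argument applies to the double fiber. Its contacts are real, by Proposition \ref{p:CH}(1) applied to $f$, and the arc runs along the cover from one tangent line to the other.

\emph{Step 3: non-real contacts.} Assume now that all real contacts are simple. Consider a non-real contact of a marked component. Since the genus is zero, what is attached there is either a tangent line, or a transversal line followed by a vertical line. By continuity, the contribution of such a tail to $s_F$ depends only on its kind, on the vertical line used, and on the half of $E$ containing the contact. Simple real necks and embedded real components contribute nothing.

Fix the classes, the marked points, and the orders of the real and non-real contacts of all marked components. The signed number of real curves in $X_t$ with these data is then a constant times the product of the signed counts of the marked components. If some contact is non-real, this product vanishes by Proposition \ref{p:CH}(1).

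\emph{Step 4: the count.} In the remaining limits all $C_i$ are real, all contacts are real and simple, and the lines of $P$ join the contacts in pairs so as to form a tree. Such a limit has one smoothing, which is real and whose sign is the product of the signs of the $C_i$.

For $k\ge2$, Cayley's formula shows that $k$ numbered curves with $A_iE$ contacts can be joined in $(k-2)!\prod A_iE$ ways. Multiplying by the number of distributions of the marked points and by $\prod w(A_i)$, and dividing by the $k!$ numberings, we obtain \eqref{e:weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:double}]
Near each node the family has the form $uv=z^2+t$. Replace $t$ by $t^2$ and blow up the four singular points of the total space. The central fiber becomes the union of the minimal resolution $Y'$ of $\widetilde X/\iota$ and four quadrics. On each quadric the conjugation exchanges the two rulings. Let the marked points tend to $d-1$ generic points of $F_0$.

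The anticanonical class of $\widetilde X/\iota$ is ample. So the non-contracted components of a limit lying in $Y'$ have positive anticanonical degrees, with sum $d$. A rational curve of anticanonical degree $d'$ passes through at most $d'-1$ generic points. Hence there is one such component $C$, and it is mapped birationally.

The curve $C$ moves in a family of dimension $d-1\ge1$, and its normal sheaf has degree $d-2$. So it is immersed and transversal to the four $(-2)$-curves. As the genus is zero, the curve attached at each contact meets $Y'$ only once, with order $1$, and hence is a line of the quadric. By (D2), each choice of $C$ and of a ruling at every contact has exactly one smoothing.

In a real limit no contact is a real point of the normalization of $C$, since the quadrics contain no real lines. At each conjugate pair of contacts there are two real choices, and they give the same class. The upper halves of the two smoothings differ by the difference of the rulings, that is, by the vanishing sphere of the node. This sphere meets each sheet of the hyperboloid $uv=z^2+t^2$ transversally at one point, and exactly one sheet lies in $F$. So the two smoothings have opposite signs. Thus only the curves in $\widetilde X/\iota$ which miss the nodes contribute.

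The cover $\widetilde X\to\widetilde X/\iota$ is unramified away from the nodes, so such a marked curve has two lifts. Both are real, and both have the sign of the curve, because the preimage of the (blown up) sphere $F_0$ is $\R\widetilde X$.

Conversely, take a rational curve in $\widetilde X$ through one of the $2^{d-1}$ lifts of the marked points. It misses the fixed points of $\iota$, by genericity. It is therefore not $\iota$-invariant, and it projects birationally. Counting the lifts gives $2W_F(X,D)=2^{d-1}\sum W(\widetilde X,\widetilde D)$.
\end{proof}

\section{Applications}

\subsection{Positivity and asymptotics}\label{s:pos}

Call a class $D$ on $X$ \emph{exceptional} if it is the pull-back of $-K_{X'}$ from a real blow-down $X'$ of $X$, possibly $X$ itself, where either $K_{X'}^2=1$ and $\R X'=\R P^2$, or $K_{X'}^2=2$ and $\R X'=S^2$.

\begin{theorem}\label{t:main}
There is a constant $c$ with the following property. Let $X$ be a real del Pezzo surface, $F$ a connected component of $\R X$, and $D$ a real $F$-compatible nef and big class. If $D$ is exceptional, then $W_F(X,D)=0$. Otherwise
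$$c^{-d}(D^2/d)^d\le W_F(X,D)\le GW(X,D)\le c^d(D^2/d)^d .$$
In particular:
\begin{itemize}
\item if $D$ is not exceptional, then $W_F(X,D)>0$, and any $d-1$ generic points of $F$ lie on a real rational curve in $|D|$;
\item in all cases, both $\log W_F(X,nD)$ and $\log GW(X,nD)$ equal $d\,n\log n+O(n)$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:main}
(1) The positivity fails for real rational surfaces with $K^2=0$. Let $X$ have degree $2$ and $\R X=S^2$. Then $W(X,-2K)=8$ by \cite[Section 2.3]{IKS2}. By \cite[Theorem 0.4]{W} and Example \ref{ex}, replacing two real points by a conjugate pair gives $8-2W(\PP^2_{0,4},-2K)=-4$. Blowing up this pair, we obtain a nef and big class with purely real invariant $-4$.

(2) The arXiv version of \cite[Section 2.3]{IKS2} lists further zeros on the same surface $X$, namely the classes $m(L_1+L_2)-n\sum E_i$ with $m^2-3n^2=1$ and $m>7$. They do not contradict the theorem. Their intersection with the line $-K-E_1$ is $4m-7n<0$, so they are not nef.
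\end{remark}

From now on $c$ denotes large absolute constants, which may change from line to line.

\begin{lemma}\label{l:cone}
Let $\mathcal N$ be the semigroup of all nef classes, or of all real nef classes, on $\PP^2_{a,b}$, $a+2b=8$. There is a finite set $\mathcal G\subset\mathcal N$ of big classes such that, for every big $D\in\mathcal N$,
\begin{enumerate}
\item[\rm(1)] $D\phi\le cD^2/d$ for some conic class $\phi$;
\item[\rm(2)] $D-pG\in\mathcal N$ for some $G\in\mathcal G$ and some integer $p\ge D^2/(cd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The semigroup $\mathcal N$ is generated by finitely many big classes and conic classes. By the Hodge index theorem, two generators intersect positively unless they are the same conic class.

Write $D$ as a sum of $M$ generators, so that $d/c\le M\le d$. Let $\phi$ be a conic generator occurring most often, and let $N$ be the number of summands other than $\phi$. Each of these $N$ summands meets at least $M/2$ summands positively. Hence $NM/2\le D^2\le cNM$, and (1) follows from $D\phi\le cN$. Some generator $g\ne\phi$ occurs at least $N/c$ times. Take $G=g$ if $g$ is big, and $G=g+\phi$ otherwise.
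\end{proof}

We prove Theorem \ref{t:main} in the rest of the paper. By \eqref{e:blow}, we may blow up points of $F$ and assume that $K^2=1$.

If $d=1$, then $D=-K$, and compatibility means that $\R X\setminus F$ is orientable. The Euler characteristic count in the anticanonical pencil gives
$$W_F(X,-K)=1-\chi(F)+\chi(\R X\setminus F).$$
This vanishes if $\R X=\R P^2$ and is positive otherwise. The same count in degree $2$ gives $W(X',-K_{X'})=0$ if $\R X'=S^2$. So we assume that $d\ge2$ and that $D$ is not exceptional.

\subsection{The upper bound}

Take $\phi$ as in Lemma \ref{l:cone}(1) and put $n=D\phi$. Contract one line in each singular fiber of $|\phi|$ so as to obtain $\PP^1\times\PP^1$. Then $D$ has a bidegree $(n,m)$ with $1\le n,m\le cd$, and multiplicities $\mu_1,\dots,\mu_7$. Put $R=2n+2m-1=d-1+\sum\mu_i$.

As in \cite{IKS5}, number the branches at the $i$-th blown up point and perturb it into $\mu_i$ generic points. This shows that $GW(X,D)\prod\mu_i!$ is at most the number of rational curves of bidegree $(n,m)$ through $R$ generic points $(x_j,y_j)$.

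Such a curve is determined by the preimages $t_j\in\PP^1$ of these points, where we fix $t_1,t_2,t_3$. Let $V\subset(\PP^1)^{R-3}$ be the closure of the set of $(t_j)$ at which some rational function of degree $n$ takes the values $x_j$. It has dimension $2n-2$. Since the function is determined by $2n+1$ values, all multidegrees of $V$ are at most $n^{2m-2}$. Define $V'$ in the same way from $m$ and the $y_j$. Our curves give isolated points of $V\cap V'$, so by B\'ezout's theorem
$$GW(X,D)\prod\mu_i!\le\binom{R-3}{2n-2}n^{2m-2}m^{2n-2}.$$
Since $(m/n)^{2n-2}\le e^{2m}$ and $\mu!\ge n^\mu e^{-n}$, we get $GW(X,D)\le c^dn^d$, as required.

\subsection{The case of connected real part}

Let $X=\PP^2_{a,b}$ be as in section \ref{s:prel}. By Theorem \ref{t:tree}, $W(D)>0$ if and only if $D$ has a tree. Trees can be \emph{joined}: choose one vertex in each of several trees, and replace the chosen vertices by their sum. If $w$ is positive on this sum, the result is a tree.

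A \emph{weighted class} is a pair $\bB=(B,\beta)$ with $B$ real and $I\beta=BE$. Put $w(\bB)=w(B,0,\beta)$ and $r(\bB)=Bf+\|\beta\|-1$. Weighted classes are added componentwise, and an ordinary class $A$ is identified with $(A,(AE)\theta_1)$. Call $\bB$ \emph{mobile} if $\beta\ne0$, $r(\bB)\ge1$ and $w(\bB)>0$. By \eqref{e:fix} and Proposition \ref{p:CH}(2), the class $f$ is mobile, and so is every real class $s$ with $sf=1$ and $sE\ge1$.

\begin{lemma}\label{l:graft}
\begin{enumerate}
\item[\rm(1)] If $B_1,\dots,B_m$ are mobile ordinary classes and $m+|Z|\ge4$, then $w(E+Z+\sum B_i)>0$.
\item[\rm(2)] Let $w(A)>0$ and $Af\ge2$, and put $\bH=A$. There is $\varepsilon>0$ such that, for all mobile $\bB_1,\bB_2$,
\begin{equation}\label{e:graft}
\begin{aligned}
w(\bH+\bB_1)&\ge\varepsilon\,w(\bB_1),\\
w(\bH+\bB_1+\bB_2)&\ge\varepsilon\binom{r(\bB_1)+r(\bB_2)}{r(\bB_1)}w(\bB_1)\,w(\bB_2).
\end{aligned}
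\end{equation}
\item[\rm(3)] Let $w(A)>0$, $AE=0$ and $Af\ge3$. There is a mobile $\bB_0=(B_0,\theta_\gamma)$ such that \eqref{e:graft} holds with $\bH=A-\bB_0$ for all mobile $\bB_i=(B_i,\beta_i)$ with $\beta_i\ge\theta_\gamma$.
\item[\rm(4)] For $A$ as in {\rm(3)}, there is a class $B$ with $BE=1$ and $w(B)>0$ such that $w(A-B+B')>0$ for every mobile ordinary class $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A mobile $(B,\beta)$ with $\beta\ge\theta_\gamma$ can be inserted into a term of the second sum in \eqref{e:CH} as the piece $(B,0,\beta,\gamma)$. If $B=f$, we add $\theta_1$ to $\beta^0$ instead. In both cases it contributes $\beta-\theta_\gamma$ to the free contacts and $r(B,\beta)$ to $n-1$.

(1) Insert all the $B_i$ with $\gamma=1$, take $\alpha=(m+|Z|-4)\theta_1$, and use \eqref{e:fix}.

(2) Iterating \eqref{e:CH}, we find $j$ such that the second sum for $(A,j\theta_1,(AE-j)\theta_1)$ has a positive term. Insert one or both of the $\bB_i$ into this term, adding the corresponding $\theta_\gamma$ to $\alpha$ each time, and use \eqref{e:fix}.

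(3), (4) Take a positive term for $(A,0,0)$. In it $\beta^i=\theta_{\gamma_i}$ for $i\ge1$, and $m\ge1$ because $\sum n_i=Af-2$. Intersecting with $E$ gives $|Z|+\sum\gamma_i+4l=4$. For (3), put $\bB_0=(A_1,\theta_{\gamma_1})$, replace it by $\bB_1$, and insert $\bB_2$ as in (2). For (4), recall that the $\gamma_i$ are odd. So either some $\gamma_i=1$, and we put $B=A_i$, or $Z$ consists of one real vertical line $B$. Replace $B$ by $B'$.
\end{proof}

For $b=4$ we need the following description. Put $\rho_j=e_{2j-1}+e_{2j}-f$, so that $\rho_j^2=-2$. A real class $A=nh+pf-\sum m_j(e_{2j-1}+e_{2j})$ has
$$AE\equiv n\pmod2,\qquad \bar A=-d(\bar A)K+\sum(\tfrac n2-m_j)\rho_j .$$
So the real nef classes $\Phi\ne-2K$ with $d(\Phi)=2$ have the form
\begin{equation}\label{e:Phi}
\Phi=-2K\pm\rho_i\qquad\text{or}\qquad\Phi=-2K\pm\rho_i\pm\rho_j,\quad i\ne j .
\end{equation}
Also, each of the classes $-\frac32K+\frac12\sum\pm\rho_j$ equals $\bar s$ for a real $s$ with $sf=sE=1$.

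\begin{lemma}\label{l:steps}
\begin{enumerate}
\item[\rm(1)] If $W(D)>0$ and $d(D)\ge3$, then $W(D-K)>0$. Moreover, $W(-mK)>0$ for all $m\ge2$.
\item[\rm(2)] Let $b=4$, and let $\Phi$ be as in \eqref{e:Phi}. Then $W(\Phi-K)>0$. If $W(D)>0$ and $d(D)\ge3$, then $W(D+\Phi)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $D$ has a tree with $k\ge2$, add the vertex $f$. If it has a tree with one vertex $A$, take $B$ from Lemma \ref{l:graft}(4) and the tree $(A-B+f,\,B)$. The classes $-2K$ and $-3K$ have the trees $(E+Z_0)$ and $(h,\,h+4f-\sum e_i)$.

(2) The class $\Phi-K$ has a tree $(s,s')$ with $sf=s'f=1$. Further, either $\Phi=\bar Z$ with $|Z|=4$, or $\Phi=\bar Z+\bar f$ with $|Z|=2$. There are no real vertical lines, so any $B$ with $BE=1$ and $w(B)>0$ is mobile. By Lemma \ref{l:graft}(1), so is $B'=E+Z+B$, respectively $B'=E+Z+f+B$. It satisfies $B'E=1$ and $\bar B'=\bar B+\Phi$. Given a tree of class $D$, replace $B$ by $B'$, where $B$ is a vertex with $BE=1$ if $k\ge2$, and is given by Lemma \ref{l:graft}(4) if $k=1$.
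\end{proof}

\begin{proof}[Proof of the positivity]
Let $m$ be the least intersection number of $D$ with a line. Then $D'=D+mK$ is nef and orthogonal to a line. If $D'$ is big, the lines orthogonal to it are disjoint. Contracting them gives a surface $X'$ of degree $\ge2$ on which $D'$ is ample.

Proposition \ref{p:IKS} applies to $X'$ unless it has degree $2$ and $\R X'=S^2$. In that case $b=4$, and we repeat the procedure on $X'$ with $\kappa=-K_{X'}$. Thus
$$D=D_0+m'\kappa-mK,\qquad m,m'\ge0,$$
where $m'=0$ unless $b=4$. Here $D_0$ is either a big class with $W(D_0)>0$, or a multiple $j\phi$, $j\ge0$, of a real conic class.

If $D_0$ is big with $d(D_0)\ge3$, or if $D=-mK$, we are done by Lemma \ref{l:steps}. If $D_0$ is big with $d(D_0)\le2$, it is the anticanonical class of a surface of degree $2$, and $b\le3$. Two cases remain.

\emph{The case $b\le3$.} Here $D_0$ is such an anticanonical class, or $D_0=j\phi$ with $j\ge1$, and we may assume $m\ge1$. The class $D_0$ is orthogonal to a real line $\Lambda$. This is clear in the first case. In the second, $|\phi|$ has seven singular fibers, and both the non-real fibers and the real fibers with conjugate components are even in number.

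Let $X'$ be obtained by contracting $\Lambda$, so that $\chi(\R X')\le0$. By \eqref{e:blow} and Proposition \ref{p:IKS}, $W(D_0-K)=W(X',D_0-K_{X'})>0$. Now apply Lemma \ref{l:steps}(1).

\emph{The case $b=4$.} Here $D+mK$ is a nonempty sum of classes \eqref{e:Phi}. If $m\ge1$, Lemma \ref{l:steps} applies. If $m=0$, the sum contains $\kappa$ and at least one more summand $\Phi$, because $D$ is big and not exceptional. Both come from $X'$, so $W(\kappa+\Phi)=W(\Phi-K)>0$ by \eqref{e:blow}. Lemma \ref{l:steps}(2) adds the other summands.
\end{proof}

\begin{proof}[Proof of the lower bound]
As in \cite{IKS3}, the growth comes from a quadratic inequality, here \eqref{e:graft}.

\emph{Step 1.} We claim that every real nef and big class $G$ has a multiple $G'$, $d(G')\ge6$, with the following property. There are a tree $T$ of class $G'$, a vertex $A$ of $T$ with $Af\ge2$, and a mobile $\bB_0=(B_0,\beta_0)$, such that \eqref{e:graft} holds with $\bH=A-\bB_0$ for all mobile $\bB_i=(B_i,\beta_i)$ with $\beta_i\ge\beta_0$.

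Take a tree of class $6G$. If it has one vertex, use Lemma \ref{l:graft}(3). Otherwise we first arrange that it has a mobile vertex $A'$ with $A'f\ge2$. Suppose it has none.
\begin{itemize}
\item If there is a vertex $s$ with $sf=1$ and $sE\ge2$, then $2s=E+Z+(sE-2)f$, where $Z$ consists of the eight vertical lines orthogonal to $s$. So $w(2s)>0$ by Lemma \ref{l:graft}(1), and we join two copies of the tree at $s$.
\item Otherwise all vertices but two equal $f$, and the other two have $d\le\frac32$. There are at least three vertices $f$, and we replace three of them by $E+Z_0+f$.
\end{itemize}
Now $w(2A')>0$ by Lemma \ref{l:graft}(2). Join two copies of the tree at $A'$, and put $A=2A'$ and $\bB_0=A'$. The claim follows from Lemma \ref{l:graft}(2).

\emph{Step 2.} Fix these data for each $G$ in the finite set $\mathcal G$ of Lemma \ref{l:cone}. Given $D$, choose $G$ by Lemma \ref{l:cone}(2). If $D-3G'$ is not nef, then $D^2/d\le c$, and the bound follows from $W(D)\ge1$.

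Otherwise let $q$ be the largest power of $2$ such that $D-3qG'$ is nef. Then $D^2/(cd)\le q\le d$. Write $D-3qG'$ as a sum of generators of the real nef semigroup and divide them evenly into $q$ groups. We get
$$D=2qG'+D_1+\dots+D_q,\qquad D_i-G'\ \text{real and nef},\qquad d(D_i)\le cd/q .$$
By the positivity, $D_i$ has a tree $T_i$. Choose a vertex $A_i$ of $T_i$ with $r(A_i)\ge1$. Either $A_i$ is mobile, or $A_iE=0$ and $A_if\ge2$. In both cases Lemma \ref{l:graft}(2) shows that $\mathbf L_i=\bB_0+A+A_i$ is mobile.

Combine the $\mathbf L_i$ in pairs by the operation $(\bB_1,\bB_2)\mapsto\bH+\bB_1+\bB_2$. Combine the results in pairs, and so on, until one class is left. Adding $\bH$ once more, we obtain the ordinary class
$$A^*=2qA+A_1+\dots+A_q .$$
Put $\hat w=w/r!$. In each operation, the value of $r$ on the result exceeds the sum of its values on the arguments by a bounded positive amount. So by \eqref{e:graft}, the value of $\hat w$ on the result is at least $(2r)^{-c}$ times the product of its values on the arguments.

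The $j$-th round consists of $q/2^j$ operations, each with $r\le c2^jd/q$. Since
$$\sum_{j\ge0}\frac q{2^j}\log\frac{c\,2^jd}{q}=O(d),$$
we conclude that $\hat w(A^*)\ge c^{-d}\big/\prod r(\mathbf L_i)!$.

Finally, join $2q$ copies of $T$ and the trees $T_i$ at the chosen vertices. We obtain a tree of class $D$. By \eqref{e:weight}, its weight is at least $c^{-d}(d-1)!$ divided by the factorials of the numbers $r(\mathbf L_i)$ and of the values of $r$ on the vertices other than $A^*$. These numbers are at most $cd/q$, and their sum is less than $d$. Hence
$$W(D)\ge c^{-d}\,(d-1)!\,(cd/q)^{-d},$$
which gives the required bound because $q\ge D^2/(cd)$.
\end{proof}

\subsection{The case of two real components}

Take $|\Pi|=3$ in section \ref{s:formulas}. Varying the numbers of points of $\Pi$ on $F_0$ and on $F'_0$, we obtain all six pairs $(X,F)$ of degree $1$ with two real components. The invariants of $\widetilde X$ are non-negative, and $\widetilde X$ has no exceptional classes. By Theorem \ref{t:double}, it suffices to find one suitable lift of $D$.

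Put $m_i'=\lceil m_i/2\rceil$ and $m_i''=\lfloor m_i/2\rfloor$. Since $D$ is $F$-compatible, $m_i$ is even for the points on $F_0'$. Over a conjugate pair of points of $\Pi$, label the lines so that the two $\Lambda'_i$ are conjugate. Then $\widetilde D$ is real. Put $\delta_i=\Lambda'_i-\Lambda''_i$. The pull-back $\widehat D=\widetilde D+\iota\widetilde D$ of $D$ satisfies
$$\widehat D^2=2D^2,\qquad 2\widetilde D=\widehat D-\sum_{m_i\ \mathrm{odd}}\delta_i .$$

We check that $\widetilde D$ is nef. Let $\Lambda$ be a line on $\widetilde X$. Then $|\delta_i\Lambda|\le1$. The sum of the six multiplicities of $\Lambda$ is odd, so $\delta_i\Lambda\ne0$ for one or for three indices $i$. The class $\Lambda+\iota\Lambda$ is the pull-back of a class $\Lambda_0$ on $X$ with $d(\Lambda_0)=1$, and $\widehat D\Lambda=D\Lambda_0$.

In the first case $\Lambda\cdot\iota\Lambda=0$, so $\Lambda_0$ is a line and $2\widetilde D\Lambda\ge-1$. In the second case $\Lambda\cdot\iota\Lambda=2$, so $\Lambda_0=-K$ and $2\widetilde D\Lambda\ge d-3\ge-1$. As $\widetilde D\Lambda$ is an integer, it is non-negative.

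If $\widetilde D$ is not big, it is $j$ times a conic class. For $j\ge2$ all its multiplicities would be divisible by $j$. This would force $m_i'=m_i''$ for all $i$, and $\widetilde D=\widehat D/2$ would be big. So $j=1$, $d=2$, and $W_F(X,D)\ge1$.

If $\widetilde D$ is big, then $d(\widetilde D)=d$ and $\widetilde D^2\ge\max\{1,(D^2-3)/2\}\ge D^2/5$. The lower bound for $W(\widetilde X,\widetilde D)$ proved above gives the lower bound for $W_F(X,D)$.

\subsection{The case of three or more real components}

It remains to treat $\R X=\R P^2\sqcup jS^2$ with $2\le j\le4$. Put $\rho=x_0^2+x_1^2$, $p=x_0^2-x_1^2$ and $q=2x_0x_1$, and consider the surface $u^2=g$ in $\PP(1,1,2,3)$, where
$$g=y^3-5\rho y^2+(7p^2-13q^2)y-\rho(3p^2+7q^2).$$
For $\rho=1$ one has $g=p^2(y-1)^2(y-3)+q^2(y+1)^2(y-7)$. For each such real $x$ there is one simple root with $y\ge3$. For $y<3$ the function $g$ is negative, except for four nondegenerate maxima with value $0$, which lie over the four roots of $pq$. So the real part consists of $\R P^2$ and four solitary nodes.

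Add to $g$ a small generic sextic form in $x$. Its signs at the roots of $pq$ can be prescribed, so any subset of the nodes can be turned into spheres while the others disappear. This realizes each of our deformation types by a surface on which the spheres can be shrunk independently of each other. Whatever the component $F$, the pair $(X,F)$ is therefore obtained from a pair with two real components by $j-1$ passages from $X^-$ to $X^+$ as in Proposition \ref{p:birth}.

Each passage preserves $K$ and the intersection form, and hence the nef and big classes. It also preserves $F$-compatibility, which is automatic if $F=\R P^2$ and means that $d$ is even if $F$ is a sphere. By induction on $j$, all the invariants $W_F(X^-,\cdot)$ are non-negative. So $W_F(X^+,D)\ge W_F(X^-,D)$, and the lower bound follows. This completes the proof of Theorem \ref{t:main}. \qed

\end{document}
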